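\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb,esint}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\norm}[1]{\left\|#1\right\|}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\osc}{osc}
\newcommand{\ee}{\varepsilon}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bbb}{\mathbf{B}}
\newcommand{\ff}{\mathbf{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\loc}{\mathrm{loc}}

\title[Linearized Monge-Amp\`ere equations with drift]
{The optimal integrability exponent in the Harnack inequality for
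linearized Monge-Amp\`ere equations with drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an interior Harnack inequality and H\"older estimates for linearized
Monge-Amp\`ere equations in divergence form with lower order terms. The dimension is
arbitrary, the only quantitative assumption on the potential is
$\lambda\le\det D^2\varphi\le\Lambda$, and no sign condition is imposed. For drifts and
divergence-form data in $L^q$, we show that these estimates hold if and only if $q>q^*$,
where $q^*$ is given by a formula in the optimal $W^{2,p}$ and $C^{1,\alpha}$ exponents of
the Monge-Amp\`ere equation. Using the recent sharp $W^{2,p}$ theory, we find that
$q^*=1+\sqrt{\Lambda/\lambda}$ in the plane, and that $q^*$ is comparable to
$\sqrt{\Lambda/\lambda}$ in each dimension.
\end{abstract}

\maketitle

\section{Introduction and Statements of the Main Results}

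This paper concerns interior estimates for the equation
\begin{equation}\label{eqn}
-\dv(\Phi Du+u\bbb)+\bb\cdot Du+cu=f-\dv\ff
\end{equation}
in a bounded convex domain $\Omega\subset\R^n$, $n\ge2$. The matrix
$\Phi=(\det D^2\varphi)(D^2\varphi)^{-1}$ comes from a convex potential
$\varphi\in C^3(\Omega)$ with
\begin{equation}\label{ma}
0<\lambda\le\det D^2\varphi\le\Lambda\quad\text{in }\Omega.
\end{equation}
We determine how much integrability of $\bb$, $\bbb$ and $\ff$ is needed for a Harnack
inequality and a H\"older estimate whose constants do not depend on the smoothness of
$\varphi$.

\subsection{Linearized Monge-Amp\`ere Equations}
Condition \eqref{ma} controls the product of the eigenvalues of $\Phi$, but none of them
individually. Caffarelli and Guti\'errez \cite{CG} showed that nonnegative solutions of
$\dv(\Phi Du)=0$ nevertheless satisfy a Harnack inequality on the \emph{sections}
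\[
S(x,t)=S_\varphi(x,t):=\{y\in\Omega:\varphi(y)<\varphi(x)+D\varphi(x)\cdot(y-x)+t\}.
\]
The term $\dv\ff$ is present in applications to the semigeostrophic equations
\cite{Loeper,LeSG}, and drifts in applications to singular Abreu equations \cite{KLWZ}.

For $\dv(\Phi Du)=\dv\ff$, H\"older estimates were obtained by Loeper \cite{Loeper} for
$\Lambda/\lambda$ close to $1$, by Le for $n=2$ \cite{LeSG} and under an integrability
hypothesis on $D^2\varphi$ \cite[Theorem 15.6]{Le24}, and by Wang \cite{W} for
$(D^2\varphi)^{1/2}\ff\in L^q$, $q>n$; see also \cite{CWZ,GL}. Recently Cui, Gu, Le, Wang
and Zhou \cite{CGLWZ} proved interior and global H\"older estimates for this equation in all
dimensions under \eqref{ma}, for $\ff$ bounded or in $L^q$ with $q$ sufficiently large.

Equation \eqref{eqn} with $c=0$ and bounded $\bb,\bbb,\ff\in W^{1,n}_{\loc}$ was studied by
Kim \cite{Kim}. He assumed that $\dv\bbb\le0$, and his Harnack constant depends on
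$\norm{\dv\bbb}_{L^n}$. For $n\ge3$ he also required the exponent in the $W^{2,1+\ee}$
estimate for \eqref{ma} to exceed $n/2$ in the Harnack inequality, and to exceed
$n(n-1)/2$ in the H\"older estimate with $\norm{u}_{L^2}$. These requirements restrict the
ratio $\Lambda/\lambda$.

\subsection{The Main Results}
We remove all of these hypotheses, and we replace boundedness of the vector fields by the
best possible Lebesgue condition.

A triple $(\varphi,x_0,h)$ is called \emph{normalized} if $\varphi$ is as above on some
$\Omega$, $S(x_0,2h)\Subset\Omega$, and $B_1\subset S(x_0,h)\subset B_n$. For such a triple
we write
\[
\psi(x):=h^{-1}\big(\varphi(x)-\varphi(x_0)-D\varphi(x_0)\cdot(x-x_0)\big),
\qquad S_a:=S(x_0,ah)=\{\psi<a\}.
\]

\begin{definition}[Critical exponents]
Let $p^*$ be the supremum of those $p\ge1$, and $\alpha^*$ the supremum of those
$\alpha\in(0,1]$, for which the estimates
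\[
\norm{\Delta\varphi}_{L^p(S_{1/2})}\le C,\qquad\text{respectively}\qquad
\psi(x)\le C|x-x_0|^{1+\alpha}\ \text{ in }S_1,
\]
hold with one constant $C$ for all normalized triples. Set
\begin{equation}\label{qstar}
q^*=q^*(n,\lambda,\Lambda):=\max\left\{\frac{2p^*}{p^*-1},\
\frac n2\Big(1+\frac1{\alpha^*}\Big)\right\},
\end{equation}
where the first entry is $2$ if $p^*=\infty$.
\end{definition}

Thus $p^*$ and $\alpha^*$ are the optimal exponents in the interior $W^{2,p}$ and
$C^{1,\alpha}$ estimates for \eqref{ma}. We have $p^*>1$ by \cite{DPFS,Schmidt} and
$\alpha^*>0$ by \cite{Caf}, so $n\le q^*<\infty$. The first two theorems share the
following assumptions:
\begin{equation}\label{hyp}
\begin{gathered}
\varphi\in C^3(\Omega)\text{ is convex and satisfies \eqref{ma}},\qquad
S(x_0,2h)\Subset\Omega,\qquad S:=S(x_0,h),\\
\bb,\bbb,\ff\in L^q(S;\R^n)\text{ with }q^*<q\le\infty,\qquad
c,f\in L^r(S)\text{ with }n/2<r\le\infty.
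\end{gathered}
\end{equation}

\begin{theorem}[Harnack inequality]\label{thm:harnack}
Assume \eqref{hyp}, and let $u\in W^{1,2}_{\loc}(S)$ be a nonnegative weak solution of
\eqref{eqn} in $S$. Then, for $0<t\le h/2$,
\[
\sup_{S(x_0,t)}u\le C\Big(\inf_{S(x_0,t)}u
+\big(\norm{\ff}_{L^q(S)}+\norm{f}_{L^r(S)}\big)t^\gamma\Big).
\]
Here $\gamma=\gamma(n,\lambda,\Lambda,q,r)>0$, and $C$ depends only on
$n,\lambda,\Lambda,q,r,h$, $\diam S$, $\norm{\bb}_{L^q(S)}$, $\norm{\bbb}_{L^q(S)}$ and
$\norm{c}_{L^r(S)}$.
\end{theorem}

\begin{theorem}[H\"older estimate]\label{thm:holder}
Assume \eqref{hyp}, let $s>0$, and let $u\in W^{1,2}_{\loc}(S)$ be a weak solution of
\eqref{eqn} in $S$. Then
\[
\norm{u}_{C^\gamma(S(x_0,h/2))}\le
C\big(\norm{u}_{L^s(S)}+\norm{\ff}_{L^q(S)}+\norm{f}_{L^r(S)}\big).
\]
Here $\gamma=\gamma(n,\lambda,\Lambda,q,r)\in(0,1)$, and $C$ depends only on $s$ and the
quantities listed in Theorem \ref{thm:harnack}.
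\end{theorem}

Both theorems are proved in Section \ref{sec:harnack}. The case $q=\infty$ contains the
main results of \cite{Kim}, now for all $n,\lambda,\Lambda$ and with a H\"older exponent
that is independent of the size of the drifts.

Both estimates fail for every $q\le q^*$, including the endpoint. They fail already for
\begin{equation}\label{model}
-\dv(\Phi Du)+\bb\cdot Du=-\dv\ff
\end{equation}
with an arbitrarily small drift.

\begin{theorem}[Optimality]\label{thm:sharp}
Let $1\le q<\infty$, $\ee>0$, $C_0>0$ and $\gamma\in(0,1)$. Consider all normalized
triples, all $\bb,\ff\in C^1(\overline{S_1};\R^n)$ with $\norm{\bb}_{L^q(S_1)}\le\ee$, and
all solutions $u\in C^2(\overline{S_1})$ of \eqref{model}. Suppose that one of the
following statements holds throughout this class:
\begin{align}
&\sup_{S_{1/2}}u\le C_0\Big(\inf_{S_{1/2}}u+\norm{\ff}_{L^q(S_1)}\Big)
\quad\text{whenever }u\ge0;\label{H}\\
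&[u]_{C^\gamma(S_{1/2})}\le
C_0\big(\norm{u}_{L^\infty(S_1)}+\norm{\ff}_{L^q(S_1)}\big).\label{C}
\end{align}
Then $q>q^*$.
\end{theorem}

The proof occupies Section \ref{sec:sharp}. Our last result, proved in Section
\ref{sec:size}, evaluates $q^*$. It uses the sharp Hessian integrability theorem from the
recent preprints of Lu, Yan, Yu and Zhou \cite{LYYZ} ($n=2$) and of Liu and Lu \cite{LL}
($n\ge2$). The three theorems above are independent of these preprints.

\begin{theorem}[Size of the critical exponent]\label{thm:size}
The first entry in \eqref{qstar} equals $1+\sqrt{\Lambda/\lambda}$. If $n=2$, then
\[
q^*=1+\sqrt{\Lambda/\lambda}.
\]
If $n\ge3$, then $\max\{n,1+\sqrt{\Lambda/\lambda}\}\le q^*\le C(n)\sqrt{\Lambda/\lambda}$.
\end{theorem}

\begin{remark}
For $q\le q^*$ there is no uniform Harnack inequality for the homogeneous equation
$-\dv(\Phi Du+u\bbb)+\bb\cdot Du=0$ either, even if
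$\norm{\bb}_{L^q},\norm{\bbb}_{L^q}\le\ee$. Indeed, if $u\ge0$ solves \eqref{model} and
$k>\norm{\ff}_{L^q}/\ee$, then $u+k$ solves the homogeneous equation with
$\bbb=-\ff/(u+k)$, so \eqref{H} would follow. The condition $r>n/2$ is already needed for
the Laplacian.
\end{remark}

\begin{remark}
We do not compute $\alpha^*$, so for $n\ge3$ we have no closed expression for $q^*$ in
terms of $n$ and $\Lambda/\lambda$. Also, Theorem \ref{thm:sharp} concerns equations with
drift. For $n\ge3$ its proof shows that $q>\frac n2(1+1/\alpha^*)$ is necessary even when
$\bb=0$. By Theorem \ref{thm:size}, our range is therefore also optimal for
$\dv(\Phi Du)=\dv\ff$ when $n\ge3$ and $\Lambda/\lambda\le(n-1)^2$. We make no such claim
in the remaining cases.
\end{remark}

\subsection{Related Results}
For general nonuniformly elliptic operators, the results of Trudinger \cite{Tr} and
Bella--Sch\"affner \cite{BS} need integrability of the eigenvalues and of their inverses.
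For $n\ge3$ and large $\Lambda/\lambda$, \eqref{ma} does not supply enough of it.
Maldonado \cite{M19} studied Harnack inequalities for divergence-form operators in the
geometry of sections. For equations in nondivergence form, Le \cite{LeH} proved a Harnack
inequality with $c,f\in L^n$ and $\bb\in L^q$, $q>n(1+\alpha)/(2\alpha)$, where $\alpha$ is
a $C^{1,\alpha}$ exponent for \eqref{ma}. The second entry in \eqref{qstar} thus appears
there as a sufficient condition when $\bbb=\ff=0$.

\subsection{Methods of the Proofs}
We show that the quantities $\Phi^{-1}\bb\cdot\bb$, $\Phi^{-1}\bbb\cdot\bbb$,
$\Phi^{-1}\ff\cdot\ff$, $|c|$, $|f|$ and $\tr\Phi$ have mass $O(t^{n/2-1+\delta})$ on
sections of height $t$. This growth condition was used for measure data by Cui, Wang and
Zhou \cite{CWZ}, and its validity for $\Delta\varphi$ is a key point of \cite{CGLWZ}. It
implies a trace inequality of Fefferman--Phong type \cite{Fef}. As in the theory of Kato
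and Morrey coefficients \cite{CFG,Zam}, this inequality absorbs the lower order terms in
Moser's iteration. Because $\tr\Phi$ is on the list, it also absorbs the terms produced by
cutoff functions, which are the source of the exponent $n(n-1)/2$ in \cite{Kim}.

Optimality rests on two mechanisms. First, if $\bb$ and $\ff$ oscillate rapidly along the
most degenerate direction of $\Phi$, then $\bb\cdot Du$ homogenizes to a source of size
$|\bb||\ff|\Delta\varphi$. An estimate for \eqref{model} therefore forces a
$W^{2,q/(q-2)}$ estimate for $\varphi$. Second, by duality it bounds the gradient of the
Green's function in $L^{q/(q-1)}$, and this prevents sections from being too thin. Both
consequences improve themselves by affine invariance, which excludes the endpoint.

Section \ref{sec:prelim} collects background material. Section \ref{sec:lower} treats the
lower order terms, and Section \ref{sec:interior} contains the iteration. The main theorems
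are proved in Sections \ref{sec:harnack}--\ref{sec:size}.

\section{Preliminaries}\label{sec:prelim}

\subsection*{Notation}
A constant is \emph{structural} if it depends only on $n,\lambda,\Lambda$, and $X\asymp Y$
means that $X/Y$ lies between two positive structural constants. We put
\[
|\xi|_\Phi^2:=\Phi\xi\cdot\xi,\qquad |\xi|_*^2:=\Phi^{-1}\xi\cdot\xi,\qquad
Lv:=\dv(\Phi Dv)=\Phi^{ij}D_{ij}v,
\]
and $d(x,t):=\dist(x,\partial S(x,t))$. By \eqref{ma},
\begin{equation}\label{eig}
\Phi^{-1}\le\lambda^{-1}(\Delta\varphi)I_n.
\end{equation}
A function $u\in W^{1,2}_{\loc}$ is a weak subsolution of \eqref{eqn} if
\[
\int(\Phi Du+u\bbb-\ff)\cdot Dv+\int(\bb\cdot Du+cu-f)v\le0
\]
for all compactly supported $0\le v\in W^{1,2}$. Supersolutions and solutions are defined
accordingly. Since $\Phi$ is continuous and positive definite, $q>n$ and $r>n/2$, weak
solutions are continuous \cite[Chapter 3]{LU}. This fact is used only qualitatively.

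The following properties of sections can be found in \cite[Chapter 5]{Le24}; see also
\cite[Chapter 3]{Gut}.

\begin{theorem}[Geometry of sections]\label{geom}
There are structural constants $C,\theta,N_0\ge1$ and $\mu>0$ with these properties.
\begin{enumerate}
\item[(i)] If $S(x,t)\Subset\Omega$, then $|S(x,t)|\asymp t^{n/2}$.
\item[(ii)] If $S(x,2t)\Subset\Omega$ and $y\in S(x,t)$, then $S(x,t)\subset S(y,\theta t)$.
\item[(iii)] For a normalized triple, $0<a<a'\le1$ and $x\in S_a$, we have
$S(x,C^{-1}(a'-a)^{N_0})\subset S_{a'}$.
\item[(iv)] For a normalized triple, $|D\psi|\le C$ in $S_1$, and $\diam S_a\le Ca^\mu$ for
$0<a\le1$.
\end{enumerate}
\end{theorem}

In particular, normalized triples satisfy $h\asymp1$ and
$L\psi=nh^{-1}\det D^2\varphi\asymp1$.

\begin{theorem}[Sobolev inequality \cite{TW,LeSG}; {\cite[Theorem 14.15]{Le24}}]\label{sob}
Let $\chi=n/(n-2)$ if $n\ge3$, and let $\chi\in(1,\infty)$ if $n=2$. For a normalized triple
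and $v\in W_0^{1,2}(S_1)$,
\[
\norm{v}_{L^{2\chi}(S_1)}^2\le C(n,\lambda,\Lambda,\chi)\int_{S_1}|Dv|_\Phi^2.
\]
\end{theorem}

In the next two lemmas, $0<a_0<a_1\le1$ and $K,N\ge1$, and the hypotheses are assumed for
all $a_0\le a<a'\le a_1$.

\begin{lemma}[{\cite[Lemma 4.3]{HL}}]\label{iter}
If $I\ge0$ is bounded, $Y\ge0$, and $I(a)\le\frac12I(a')+Y(a'-a)^{-N}$, then
$I(a_0)\le C(N)Y(a_1-a_0)^{-N}$.
\end{lemma}

\begin{lemma}[Bombieri--Giusti \cite{BG}; {\cite[Lemma 2.2.6]{SC}}]\label{bg}
Let $(U_a)$ be an increasing family of sets with measures in $[K^{-1},K]$, and let
$0<s_0\le\infty$. Let $g$ be a bounded positive measurable function on $U_{a_1}$ such that
$|\{\log g>\ell\}|\le K/\ell$ for all $\ell>0$, and
\[
\norm{g}_{L^{s_0}(U_a)}\le\big(K(a'-a)^{-N}\big)^{1/s}\norm{g}_{L^s(U_{a'})}
\quad\text{for }0<s\le\min\{1,s_0/2\}.
\]
Then $\norm{g}_{L^{s_0}(U_{a_0})}\le C(K,N,s_0,a_0,a_1)$.
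\end{lemma}

\subsection*{Rescaling}
Suppose that $S(x,2t)\Subset\Omega$. John's lemma gives an affine map $Ty=Ay+z$ with
$B_1\subset T^{-1}S(x,t)\subset B_n$. Let $\kappa:=|\det A|^{2/n}\asymp t$ and
$\widetilde\varphi:=\kappa^{-1}\varphi\circ T$. Then
$(\widetilde\varphi,T^{-1}x,t/\kappa)$ is a normalized triple, which we call a
\emph{normalization} of $S(x,t)$. At corresponding points,
\begin{equation}\label{resc}
D^2\varphi=\kappa A^{-T}D^2\widetilde\varphi\,A^{-1},\qquad
\Phi=\kappa^{-1}A\widetilde\Phi A^T.
\end{equation}
If $u$ solves \eqref{eqn}, then $u\circ T$ solves the equation for $\widetilde\varphi$ in
which each $X\in\{\bb,\bbb,\ff\}$ is replaced by $\kappa A^{-1}X\circ T$, and $c,f$ by
$\kappa c\circ T,\kappa f\circ T$. Hence each of $|X|_*^2$, $c$, $f$ transforms by the rule
\begin{equation}\label{rule}
V\longmapsto\kappa\,V\circ T.
\end{equation}
By Theorem \ref{geom}(iv), $T^{-1}S(x,t)$ contains a ball of structural radius about
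$T^{-1}x$. On the other hand, $TB_n$ lies in a slab of width $2n/\norm{A^{-1}}$. Therefore
\begin{equation}\label{slab}
\begin{gathered}
\norm{A^{-1}}\asymp1/d(x,t),\qquad \norm A\le\diam S(x,t),\\
S(x,t)\text{ lies in a slab of width }Cd(x,t).
\end{gathered}
\end{equation}

Part (c) of the next lemma is a case of Maldonado's Poincar\'e inequality
\cite[Theorem 1.3]{M14}.

\begin{lemma}\label{avg}
Let $S(x,2t)\Subset\Omega$, $E=S(x,t)$ and $d=d(x,t)$. With structural constants,
\begin{enumerate}
\item[(a)] $\fint_E\Delta\varphi\asymp t/d^2$;
\item[(b)] $\fint_E\tr\Phi\le C(\diam E)^2/t$;
\item[(c)] $\fint_E|v-\fint_Ev|\le C\big(t\fint_E|Dv|_\Phi^2\big)^{1/2}$ for
$v\in W^{1,2}(E)$;
\item[(d)] $\Delta\varphi\le C\big(\fint_E\Delta\varphi\big)\,
(\Delta\widetilde\varphi)\circ T^{-1}$ for every normalization of $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
First take a normalized triple. The divergence theorem and $|D\psi|\le C$ give
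$\int_{S_1}\Delta\varphi\le C$. Let $e$ be a unit vector. Along each chord of $S_1$ that is
parallel to $e$ and meets $S_{1/2}$, the derivative $D_e\psi$ increases by at least
$1/(2n)$. The projection of $S_{1/2}$ along $e$ has measure at least $|S_{1/2}|/(2n)$. Thus
$C^{-1}I_n\le\fint_{S_1}D^2\varphi\le CI_n$.

Next, $S_2\subset B_{3n}$ by convexity, and $\Phi D\psi\cdot\nu\ge0$ on $\partial S_2$ for
the outer normal $\nu$. Since $\tr\Phi=L(|y|^2/2)$ and $L\psi\ge0$,
\[
\int_{S_1}\tr\Phi\le\int_{S_2}(2-\psi)\tr\Phi=\int_{S_2}\Phi D\psi\cdot y
\le\int_{\partial S_2}\frac{|y|^2}2\,\Phi D\psi\cdot\nu\le C\int_{S_2}L\psi\le C.
\]
Finally, the Euclidean Poincar\'e inequality on the convex set $S_1$ and \eqref{eig} give
\[
\int_{S_1}\Big|v-\fint_{S_1}v\Big|\le C\int_{S_1}|Dv|
\le C\Big(\int_{S_1}\Delta\varphi\Big)^{1/2}\Big(\int_{S_1}|Dv|_\Phi^2\Big)^{1/2}.
\]
Applying these facts to a normalization of $E$ and using \eqref{resc} and \eqref{slab}, we
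obtain (a)--(c). Part (d) follows from \eqref{resc}, \eqref{slab} and (a).
\end{proof}

By Theorem \ref{geom}(iii), there is a structural $t_0>0$ such that $S(x,2t_0)\subset S_1$
for every normalized triple and every $x\in S_{7/8}$. We call $S(x,t)$ \emph{small} if
$x\in S_{7/8}$ and $t\le t_0$. The estimate defining $\alpha^*$ is equivalent to
\begin{equation}\label{alphad}
d(x_0,ah)\ge C^{-1}a^{1/(1+\alpha)}\quad\text{for }0<a\le1.
\end{equation}
A map normalizing $S(x,t_0)$ has $\norm A,\norm{A^{-1}}\le C$, since this section lies in
$B_n$ and has volume $\asymp1$. So Theorem \ref{geom}(iv) and \eqref{alphad} show that
small sections satisfy
\begin{equation}\label{small}
\diam S(x,t)\le Ct^\mu,\qquad d(x,t)\ge C_\alpha^{-1}t^{1/(1+\alpha)}
\quad(0<\alpha<\alpha^*).
\end{equation}

\begin{lemma}\label{plane}
If $n=2$, then $q^*=2p^*/(p^*-1)$.
\end{lemma}

\begin{proof}
Let $1<p<p^*$. For a normalized triple and $a\le1/2$, Lemma \ref{avg}(a) and H\"older's
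inequality give $a/d(x_0,ah)^2\le C\fint_{S_a}\Delta\varphi\le Ca^{-1/p}$. Hence
\eqref{alphad} holds with $\alpha=(p-1)/(p+1)$, and $1+1/\alpha^*\le2p/(p-1)$. Now let
$p\uparrow p^*$.
\end{proof}

\section{Estimates for the Lower Order Terms}\label{sec:lower}

We first convert the Lebesgue assumptions in \eqref{hyp} into a growth condition on
sections, and then derive a trace inequality from it. Throughout the section,
$(\varphi,x_0,h)$ is normalized. For $\delta\in(0,1]$ define
\[
[V]_\delta:=\sup\Big\{t^{1-\frac n2-\delta}\int_{S(x,t)}|V|\ :\ S(x,t)\subset S_{7/8}\Big\}.
\]
The heights in this supremum are structurally bounded. Hence $[1]_\delta\le C$, and
$[V]_{\delta'}\le C[V]_\delta$ for $\delta'\le\delta$.

\begin{lemma}\label{morrey}
Let $q^*<q\le\infty$ and $n/2<r\le\infty$. There are $\delta\in(0,1]$ and $C$, depending
only on $n,\lambda,\Lambda,q,r$, such that for all vector fields $X$ and functions $g$,
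\[
[\tr\Phi]_\delta\le C,\qquad [\,|X|_*^2\,]_\delta\le C\norm X_{L^q(S_1)}^2,\qquad
[g]_\delta\le C\norm g_{L^r(S_1)}.
\]
\end{lemma}

\begin{proof}
By \eqref{small}, a structural number of small sections of height $t_0/2$ cover $S_{7/8}$.
It therefore suffices to consider $E=S(x,t)$ with $x\in S_{7/8}$ and $t\le t_0/2$. Lemma
\ref{avg}(b), \eqref{small} and H\"older's inequality give
\[
\int_E\tr\Phi\le Ct^{\frac n2-1+2\mu},\qquad
\int_E|g|\le C\norm g_{L^r}\,t^{\frac n2-1+(1-\frac n{2r})}.
\]
Put $p=q/(q-2)$, with $p=1$ if $q=\infty$. Since $q>q^*$, we have $p<p^*$, and there is
$\alpha\in(0,\alpha^*)$ with $\delta_1:=\frac{2\alpha}{1+\alpha}-\frac nq>0$. Apply Lemma
\ref{avg}(a),(d) to $S(x,2t)$. By the definition of $p^*$ and \eqref{small},
\[
\Big(\fint_E(\Delta\varphi)^p\Big)^{1/p}\le\frac{Ct}{d(x,2t)^2}\le Ct^{1-\frac2{1+\alpha}}.
\]
Using \eqref{eig}, we conclude that
\[
\int_E|X|_*^2\le\lambda^{-1}\norm X_{L^q}^2\norm{\Delta\varphi}_{L^p(E)}
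\le C\norm X_{L^q}^2\,t^{\frac n2-\frac nq+1-\frac2{1+\alpha}}
=C\norm X_{L^q}^2\,t^{\frac n2-1+\delta_1}.
\]
Take $\delta=\min\{2\mu,\,1-\frac n{2r},\,\delta_1\}$.
\end{proof}

\begin{lemma}[Trace inequality]\label{trace}
If $[V]_\delta\le M$, then for $v\in W_0^{1,2}(S_{3/4})$ and $0<\ee\le1$,
\[
\int|V|v^2\le\ee\int|Dv|_\Phi^2+C\ee^{-1/\delta}\int v^2,
\qquad C=C(n,\lambda,\Lambda,\delta,M).
\]
\end{lemma}

\begin{proof}
By density and Fatou's lemma, we may take $v\in C_c^\infty(S_{3/4})$. Fix a structural
$t_1\le t_0$ such that $S(y,\theta t_1)\subset S_{7/8}$ for all $y\in S_{3/4}$. For
$t\le t_1$ and $x\in S_{3/4}$, write $\mathcal A_tg(x)=\fint_{S(x,t)}g$. By Theorem
\ref{geom}(ii), $y\in S(x,t)$ implies $x\in S(y,\theta t)$. So, for $g\ge0$ supported in
$S_{3/4}$,
\begin{equation}\label{fub}
\int_{S_{3/4}}|V|\,\mathcal A_tg\le Ct^{-n/2}\int g(y)\Big(\int_{S(y,\theta t)}|V|\Big)dy
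\le CMt^{\delta-1}\int g.
\end{equation}
We have $\mathcal A_{2^{-j}t}v\to v$ as $j\to\infty$. Telescoping and using Lemma
\ref{avg}(c), we get
\[
|v|\le\big(\mathcal A_t(v^2)\big)^{1/2}
+C\sum_{j\ge0}\big(2^{-j}t\,\mathcal A_{2^{-j}t}(|Dv|_\Phi^2)\big)^{1/2}
\quad\text{in }S_{3/4}.
\]
Minkowski's inequality in $L^2(|V|\,dx)$ and \eqref{fub} now yield
\[
\int|V|v^2\le C_\delta M\Big(t^{\delta}\int|Dv|_\Phi^2+t^{\delta-1}\int v^2\Big).
\]
It remains to take $t$ to be a small multiple of $\ee^{1/\delta}$.
\end{proof}

\section{Interior Estimates}\label{sec:interior}

In this section we carry out Moser's iteration in a normalized section. The coefficients
enter only through Lemma \ref{trace}.

\begin{proposition}[Estimates in a normalized section]\label{moser}
Assume \eqref{hyp} with $(\varphi,x_0,h)$ normalized. Let $k>0$, and suppose that
\[
V:=1+\tr\Phi+|\bb|_*^2+|\bbb|_*^2+|c|+k^{-2}|\ff|_*^2+k^{-1}|f|
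\]
satisfies $[V]_\delta\le M$. Let $u\in W^{1,2}_{\loc}(S_1)$ be locally bounded.
\begin{enumerate}
\item[(i)] If $u$ is a subsolution of \eqref{eqn}, $s_0>0$ and
$\frac12\le a_0<a_1\le\frac34$, then
\[
\sup_{S_{a_0}}u^+\le C\big(\norm{u^+}_{L^{s_0}(S_{a_1})}+k\big).
\]
\item[(ii)] If $u\ge0$ is a supersolution and $0<s_0<n/(n-2)$ (any $s_0>0$ if $n=2$), then
\[
\norm u_{L^{s_0}(S_{3/5})}\le C\Big(\inf_{S_{3/5}}u+k\Big).
\]
\end{enumerate}
The constants depend only on $n,\lambda,\Lambda,\delta,M,s_0$ and, in (i), on $a_0,a_1$.
\end{proposition}

\begin{proof}
Put $w=u^++k$. Fix $\chi$ as in Theorem \ref{sob}, with $\chi>s_0$ in case (ii). Let
$\beta>0$ in case (i) and $\beta<0$ in case (ii).

\emph{Step 1: The energy inequality.} For $\frac12\le a<a'\le\frac34$, let
$\eta=\min\{1,(a'-\psi)^+/(a'-a)\}$. By Theorem \ref{geom}(iv),
$|D\eta|_\Phi\le CV^{1/2}/(a'-a)$. We test with $\eta^2(w^\beta-k^\beta)$ in case (i) and
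with $\eta^2w^\beta$ in case (ii). The first test function and its gradient vanish a.e.\ on
$\{u\le0\}$. So in both cases we integrate over a set on which $Du=Dw$ and
\[
|u\bbb-\ff|_*\le2V^{1/2}w,\qquad|\bb|_*\le V^{1/2},\qquad|cu-f|\le Vw.
\]
It follows that
\[
|\beta|\int\eta^2w^{\beta-1}|Dw|_\Phi^2\le\frac C{a'-a}\int_{S_{a'}}
\Big((1+|\beta|)\,\eta V^{1/2}w^\beta|Dw|_\Phi+Vw^{\beta+1}\Big).
\]
By Young's inequality,
\begin{equation}\label{cacc}
\int\eta^2w^{\beta-1}|Dw|_\Phi^2\le
\frac{C(1+|\beta|^{-1})^2}{(a'-a)^2}\int_{S_{a'}}Vw^{\beta+1}.
\end{equation}

\emph{Step 2: Removing the weight.} Let $s=\beta+1\neq0$, $P=(1+|s|)(1+|s-1|^{-1})$, and
$I(a)=\int_{S_a}Vw^s$, which is finite. By \eqref{cacc},
\begin{equation}\label{cacc2}
\int|D(\eta w^{s/2})|_\Phi^2\le C_1P^2(a'-a)^{-2}I(a')
\end{equation}
for some $C_1\ge1$. Apply Lemma \ref{trace} to $\eta w^{s/2}$ with
$\ee=(a'-a)^2/(2C_1P^2)$. This gives
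\[
I(a)\le\frac12I(a')+C\Big(\frac P{a'-a}\Big)^{2/\delta}\int_{S_{a'}}w^s.
\]
By Lemma \ref{iter}, the term $\frac12I(a')$ may be dropped after enlarging $C$. Use the
resulting bound between the levels $\frac{a+a'}2$ and $a'$, and use \eqref{cacc2} with
Theorem \ref{sob} between $a$ and $\frac{a+a'}2$. With $N=2+2/\delta$, we obtain
\begin{equation}\label{step}
\norm{w^s}_{L^\chi(S_a)}\le C\Big(\frac P{a'-a}\Big)^N\norm{w^s}_{L^1(S_{a'})}.
\end{equation}
This holds for $s>1$ in case (i), and for $s<1$, $s\ne0$ in case (ii). Whenever we iterate
\eqref{step}, the $j$th step, $j\ge0$, uses the gap $2^{-j-1}(a'-a)$. The exponent $N$ may
increase from line to line.

\emph{Step 3: Proof of} (i). Iterating with the exponents $2\chi^j$ gives
$\sup_{S_a}w\le C(a'-a)^{-N}\norm w_{L^2(S_{a'})}$, which settles the case $s_0\ge2$. For
$s_0<2$, interpolation and Young's inequality give
\[
\sup_{S_a}w\le\frac12\sup_{S_{a'}}w+C(a'-a)^{-2N/s_0}\norm w_{L^{s_0}(S_{a_1})}
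\quad(a_0\le a<a'\le a_1),
\]
and Lemma \ref{iter} applies.

\emph{Step 4: Proof of} (ii). For $0<s\le1$, iterate with the exponents $-s\chi^j$, for
which $P\le4\chi^j$. This yields
\[
\sup_{S_a}w^{-1}\le\big(C(a'-a)^{-N}\big)^{1/s}\norm{w^{-1}}_{L^s(S_{a'})}.
\]
For $0<s\le s_0/2$, choose $i\ge1$ with $s/\chi<s_0\chi^{-i}\le s$, and iterate with the
exponents $s_0\chi^{-i},\dots,s_0\chi^{-1}$. They lie in $(0,s_0/\chi]\subset(0,1)$, so $P$
stays bounded. Together with H\"older's inequality, this yields
\[
\norm w_{L^{s_0}(S_a)}\le\big(C(a'-a)^{-N}\big)^{1/s}\norm w_{L^s(S_{a'})}.
\]
In both estimates $C$ and $N$ are independent of $s$. Finally, \eqref{cacc} with $\beta=-1$
gives $\int_{S_{2/3}}|D\log w|_\Phi^2\le C$. By Lemma \ref{avg}(c),
$\int_{S_{2/3}}|\log w-m|\le C$ for some $m\in\R$. Apply Lemma \ref{bg} on
$[\frac35,\frac23]$ to $e^{-m}w$ with exponent $s_0$, and to $e^m/w$ with exponent
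$\infty$. We get $\norm w_{L^{s_0}(S_{3/5})}\le Ce^m\le C\inf_{S_{3/5}}w$.
\end{proof}

\section{Harnack Inequality and H\"older Estimates}\label{sec:harnack}

We now deduce Theorems \ref{thm:harnack} and \ref{thm:holder} by rescaling Proposition
\ref{moser}. A map normalizing $S(x_0,h)$ has $\norm A\le\diam S$ and
$\norm{A^{-1}}\le C(\diam S)^{n-1}h^{-n/2}$, so we may assume that $(\varphi,x_0,h)$ is
normalized. Let $\delta$ be as in Lemma \ref{morrey}, and put
\[
M_0:=\norm\bb_{L^q(S_1)}^2+\norm\bbb_{L^q(S_1)}^2+\norm c_{L^r(S_1)},\qquad
H:=\norm\ff_{L^q(S_1)}+\norm f_{L^r(S_1)}.
\]
If $H=0$, we replace it by a positive number and let that number tend to zero.

\begin{proof}[Proof of Theorem \ref{thm:harnack}]
Consider a section $S(x,t)\subset S_1$ with $S(x,2t)\Subset\Omega$ and
$S(x,7t/8)\subset S_{7/8}$, and a solution $u\ge0$ in $S(x,t)$. Under the rule
\eqref{rule}, the quantity $[\,\cdot\,]_\delta$ for a normalization of $S(x,t)$ is at most
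$\kappa^\delta$ times the original one. Take $k=t^{\delta/2}H$. By Lemma \ref{morrey},
applied to the original coefficients and to $\tr\widetilde\Phi$, the rescaled equation
satisfies the hypothesis of Proposition \ref{moser} with $M=C(1+t^\delta M_0)$. The two
parts of that proposition, with $s_0=1$, $a_0=\frac12$ and $a_1=\frac35$, give
\begin{equation}\label{scaled}
\sup_{S(x,t/2)}u\le C_1\Big(\inf_{S(x,t/2)}u+t^{\delta/2}H\Big).
\end{equation}
Here $C_1>1$ depends only on $n,\lambda,\Lambda,q,r$ and an upper bound for
$t^\delta M_0$. Taking $x=x_0$ and $t\le h$ proves the theorem with $\gamma=\delta/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:holder}]
Let $U=\norm u_{L^s(S_1)}+H$. Proposition \ref{moser}(i), applied to $\pm u$ with $k=H$,
gives $|u|\le CU$ in $S_{2/3}$. Choose $t_2\le t_0$ such that $t_2^\delta M_0\le1$ and
$S(x,t_2)\subset S_{2/3}$ for all $x\in S_{1/2}$. Fix such an $x$, let $t\le t_2$, and put
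$\omega(t)=\osc_{S(x,t)}u$.

For a constant $m$, the function $u-m$ solves \eqref{eqn} with data $\ff-m\bbb$ and
$f-mc$. If $|m|\le CU$, their norms are bounded by a multiple of $U$. Apply \eqref{scaled}
to $u-\inf_{S(x,t)}u$ and to $\sup_{S(x,t)}u-u$, and add the results:
\[
\omega(t/2)\le\frac{C_1-1}{C_1+1}\,\omega(t)+CUt^{\delta/2},
\qquad C_1=C_1(n,\lambda,\Lambda,q,r).
\]
Iterating this inequality \cite[Lemma 8.23]{GT} gives $\omega(t)\le CUt^\gamma$ with
$\gamma=\gamma(n,\lambda,\Lambda,q,r)\in(0,1)$. By Theorem \ref{geom}(iv), distinct points
$x,y\in S_{1/2}$ satisfy $y\in S(x,C|x-y|)$. Hence $|u(x)-u(y)|\le CU|x-y|^\gamma$ if
$C|x-y|\le t_2$. For the other pairs we use $|u|\le CU$.
\end{proof}

\section{Optimality of the Exponent}\label{sec:sharp}

In this section we prove Theorem \ref{thm:sharp}. Lemma \ref{flux} will reduce both
\eqref{H} and \eqref{C} to an $L^\infty$ bound for a Dirichlet problem. Lemma \ref{oscill}
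produces large sources from oscillating vector fields. From the $L^\infty$ bound we then
recover regularity of $\varphi$.

Fix $q$ and $\ee$. For a normalized triple and $\rho\in C_c^\infty(S_1)$, let $w=\G\rho$
solve
\[
-Lw=\rho\quad\text{in }S_1,\qquad w=0\quad\text{on }\partial S_1.
\]
By Schauder theory, $w\in C^2(\overline{S_1})$. We call $\rho$ \emph{attainable} if
$\G\rho$ is a uniform limit of solutions $w_N\in C^2(\overline{S_1})$ of \eqref{model} whose
vector fields $\bb_N,\ff_N\in C^1(\overline{S_1};\R^n)$ satisfy
$\norm{\bb_N}_{L^q(S_1)}\le\ee$ and $\norm{\ff_N}_{L^q(S_1)}\le1$. If $\rho$ is attainable,
so is $-\rho$. Also, $-\dv\ff$ is attainable whenever $\ff\in C_c^\infty(S_1;\R^n)$ and
$\norm\ff_{L^q}\le1$.

\begin{lemma}\label{flux}
Let $0<\tau\le\frac12$, $\rho\in C_c^\infty(S_{\tau/2})$ and $w=\G\rho$. For every
$\sigma>0$,
\[
\Big|\int\rho\Big|\le C\tau^{\frac n2-1}\osc_{S_\tau}w,\qquad
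\norm w_{L^\infty(S_1)}\le C_\sigma\tau^{-\sigma}\osc_{S_\tau}w,
\]
where $C$ is structural and $C_\sigma=C_\sigma(n,\lambda,\Lambda,\sigma)$.
\end{lemma}

\begin{proof}
Let $\eta=\zeta(\psi/\tau)$, where $\zeta$ is smooth, equals $1$ on $[0,\frac12]$ and
vanishes on $[\frac34,\infty)$. Since
$\int_{S_\tau}|D\psi|_\Phi^2=\int_{S_\tau}(\tau-\psi)L\psi\le C\tau^{n/2+1}$, we have
$\int|L\eta|\le C\tau^{n/2-1}$. The first estimate now follows from
$\int\rho=\int\rho\eta=-\int(w-w(x_0))L\eta$.

By the maximum principle, $|w|$ attains its maximum in $\overline{S_{\tau/2}}$. So the
second estimate is clear if $w$ has a zero in $\overline{S_\tau}$. Otherwise we may assume
that $m:=\min_{\overline{S_\tau}}w>0$. Testing with $v=\min\{w^+,m\}$ and using Theorem
\ref{sob}, we find
\[
m^2|S_\tau|^{1/\chi}\le C\int|Dv|_\Phi^2=Cm\int\rho.
\]
Thus $m\le C\tau^{\frac n2-1-\frac n{2\chi}}\osc_{S_\tau}w$. The exponent is $0$ if
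$n\ge3$. If $n=2$ it is $-1/\chi$, and we take $\chi>1/\sigma$.
\end{proof}

\begin{lemma}\label{oscill}
Let $2<q<\infty$, $p=q/(q-2)$ and $0<a<1$. There is an attainable
$\rho\in C_c^\infty(S_a)$ with
\[
\int\rho\ge\frac{\ee}{32n\Lambda}\norm{\Delta\varphi}_{L^p(S_a)}.
\]
\end{lemma}

\begin{proof}
Let $Q_j$ be the open cubes of a fine grid that are contained in $S_a$. Let $1/W_j$ be the
smallest eigenvalue of $\Phi$ at the center of $Q_j$, and let $e_j$ be a corresponding unit
eigenvector. The matrix $\Phi$ is continuous and
$\norm{\Phi^{-1}}\ge\Delta\varphi/(n\Lambda)$. Hence, for a sufficiently fine grid,
\[
|\Phi e_j|\le\frac2{W_j}\ \text{ in }Q_j,\qquad
Z:=\sum_jW_j^p|Q_j|\ge\frac12\int_{S_a}\Big(\frac{\Delta\varphi}{n\Lambda}\Big)^p.
\]
Put $g_j=(W_j^p/Z)^{1/q}$. Since $1+2p/q=p$,
\[
\sum_jg_j^q|Q_j|=1,\qquad\sum_jg_j^2W_j|Q_j|=Z^{1/p}.
\]
Choose $\zeta_j\in C_c^\infty(Q_j)$ with $0\le\zeta_j\le1$ and $\int\zeta_j^2\ge|Q_j|/2$.
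Define
\begin{gather*}
\rho=\frac\ee8\sum_jg_j^2W_j\zeta_j^2,\qquad
z_N=\frac1{4N}\sum_jg_jW_j\zeta_j\sin(Ne_j\cdot x),\\
\bb_N=-\ee\sum_jg_j\zeta_j\cos(Ne_j\cdot x)\,e_j,\qquad w_N=\G\rho+z_N.
\end{gather*}
Then $\int\rho\ge\ee Z^{1/p}/16$, which is the required lower bound. Moreover,
$\norm{\bb_N}_{L^q}\le\ee$ and $w_N\to\G\rho$ uniformly. With the potential and the grid
fixed, we have as $N\to\infty$
\[
\norm{\Phi Dz_N}_{L^q}\le\frac12+O(N^{-1}),\qquad
\bb_N\cdot Dz_N=-\frac\ee4\sum_jg_j^2W_j\zeta_j^2\cos^2(Ne_j\cdot x)+O(N^{-1}).
\]
By the Riemann--Lebesgue lemma, the uniformly bounded functions
$R_N:=\rho+\bb_N\cdot Dw_N\in C_c^1(S_a)$ tend to zero weakly-$*$ in $L^\infty$. Let
$\Gamma$ be the fundamental solution of $\Delta$. The $C^1$ fields $D\Gamma*R_N$ are
uniformly bounded and tend to zero pointwise, hence in $L^q(S_1)$. Therefore
$\ff_N:=\Phi Dz_N-D\Gamma*R_N$ satisfies $\norm{\ff_N}_{L^q(S_1)}\le1$ for large $N$.
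Finally,
\[
-Lw_N+\bb_N\cdot Dw_N=R_N-\dv(\Phi Dz_N)=-\dv\ff_N.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Constants in this proof may depend on $n,\lambda,\Lambda,q,\ee,C_0,\gamma$, but never on
the normalized triple.

\emph{Step 1: An $L^\infty$ bound.} We claim that there are $\tau\in(0,\frac12]$ and $C_1$
such that
\begin{equation}\label{Z}
\norm{\G\rho}_{L^\infty(S_1)}\le C_1\quad
\text{for all attainable }\rho\in C_c^\infty(S_{\tau/2}).
\end{equation}
Write $w=\G\rho$. If \eqref{H} holds, take $\tau=\frac12$. After a change of sign, $w$
attains the value $\norm w_{L^\infty}$ in $\overline{S_{1/4}}$. For large $N$, the function
$\norm w_{L^\infty}+1-w_N$ is a nonnegative solution of \eqref{model} with fields $\bb_N$
and $-\ff_N$. Letting $N\to\infty$ in \eqref{H} gives $\osc_{S_{1/2}}w\le2C_0$, and Lemma
\ref{flux} gives \eqref{Z}.

If \eqref{C} holds, we apply it to $w_N$ and use Theorem \ref{geom}(iv) to get
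$\osc_{S_\tau}w\le C\tau^{\mu\gamma}(\norm w_{L^\infty}+1)$. Lemma \ref{flux} with
$\sigma=\mu\gamma/2$ then gives
$\norm w_{L^\infty}\le C\tau^{\mu\gamma/2}(\norm w_{L^\infty}+1)$, with $C$ independent of
$\tau$. So \eqref{Z} holds for a small $\tau$.

Apply \eqref{Z} with $\varphi=\lambda^{1/n}|x|^2/2$ and $\ff=\Phi Dv$. It shows that
$\norm v_{L^\infty}\le C\norm{Dv}_{L^q}$ for all smooth $v$ supported in a fixed ball. Hence
$q>n$. In particular, $p:=q/(q-2)\in(1,\infty)$.

\emph{Step 2: $q>2p^*/(p^*-1)$.} Let $W=\Delta\varphi$. Lemma \ref{oscill}, the first
estimate of Lemma \ref{flux} and \eqref{Z} give $\norm W_{L^p(S_{\tau/2})}\le C$ for all
normalized triples. By Lemma \ref{avg}(d), every small section therefore satisfies
\begin{equation}\label{RH}
\Big(\fint_{S(x,\tau t/2)}W^p\Big)^{1/p}\le C\fint_{S(x,t)}W.
\end{equation}
We improve the exponent by Gehring's argument \cite{Geh}.

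Let $R=4\theta^2/\tau$ and $\frac12\le a<a'\le\frac34$. Choose $t_*=C^{-1}(a'-a)^{N_0}$ such
that $Rt_*\le t_0$ and $S(x,Rt_*)\subset S_{a'}$ for all $x\in S_a$. Since
$\int_{S_1}W\le C$, there is $\ell_0=Ct_*^{-n/2}$ such that $\fint_{S(x,t)}W<\ell_0$ for
$x\in S_a$ and $t_*\le t\le Rt_*$.

Let $\ell\ge\ell_0$. For $x\in S_a$ with $W(x)>\ell$, let $t_x$ be the largest $t\le t_*$
with $\fint_{S(x,t)}W=\ell$. Then $\fint_{S(x,Rt_x)}W\le\ell$, and \eqref{RH} gives
\[
\int_{S(x,2\theta^2t_x)}W^p\le C\ell^p|S(x,t_x)|
\le C\ell^{p-1}\int_{S(x,t_x)\cap\{W>\ell/2\}}W.
\]
If $S(x,t_x)$ and $S(y,t_y)$ share a point $z$ and $t_x\le2t_y$, then Theorem
\ref{geom}(ii) gives $S(x,t_x)\subset S(z,2\theta t_y)\subset S(y,2\theta^2t_y)$. So the
Vitali selection procedure yields disjoint sections $S(y_i,t_{y_i})$ such that the sections
$S(y_i,2\theta^2t_{y_i})$ cover $S_a\cap\{W>\ell\}$. Summing over $i$, we obtain
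\begin{equation}\label{level}
\int_{S_a\cap\{W>\ell\}}W^p\le C\ell^{p-1}\int_{S_{a'}\cap\{W>\ell/2\}}W
\qquad(\ell\ge\ell_0).
\end{equation}
In particular, $\int_{S_a}W^p\le C\ell_0^{p-1}$. For $0<\sigma\le1$, multiply \eqref{level}
by $\sigma\ell^{\sigma-1}$ and integrate over $(\ell_0,\infty)$:
\[
\int_{S_a}W^{p+\sigma}\le\frac{C\sigma}{p-1}\int_{S_{a'}}W^{p+\sigma}+C\ell_0^{p-1+\sigma}.
\]
For small $\sigma$, Lemma \ref{iter} gives $\int_{S_{1/2}}W^{p+\sigma}\le C$. Thus $p<p^*$,
which is the assertion of this step. By Lemma \ref{plane}, the theorem is proved for $n=2$.

\emph{Step 3: The Green's function.} Let $n\ge3$. Put $a_j=4^{-j}$, and let $J$ be a large
integer with $a_J\le\tau/4$. The constants in this step do not depend on $J$. Choose
$0\le\rho\in C_c^\infty(S_{a_J/2})$ with $\int\rho=1$, and let $G=\G\rho\ge0$. For
$\ff\in C_c^\infty(S_{\tau/2};\R^n)$ we have $\int\ff\cdot DG=\int\rho\,\G(-\dv\ff)$. With
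$q'=q/(q-1)$, \eqref{Z} therefore gives
\begin{equation}\label{dual}
\norm{DG}_{L^{q'}(S_{\tau/2})}\le C_1.
\end{equation}

We need three further bounds. They are familiar for the Green's function itself
\cite[Chapter 14]{Le24}, and we check them for $G$. First, testing with $\min\{G,\ell\}$
and using Theorem \ref{sob} gives
\begin{equation}\label{weak}
|\{G>\ell\}|\le C\ell^{-n/(n-2)}\qquad(\ell>0).
\end{equation}
In particular, $\norm G_{L^1}\le C$. Second, by Theorem \ref{geom}(iv) and \eqref{small},
each point of $\partial S_{\tau/2}$ is the center of a small section of height $C^{-1}$ that
misses $S_{\tau/4}$. There $LG=0$. Proposition \ref{moser}(i), rescaled and with $k\to0$,
and the maximum principle give
\begin{equation}\label{outside}
G\le C_2\quad\text{in }S_1\setminus S_{\tau/2}.
\end{equation}
Third, for $a_J\le a\le\frac14$, integration by parts gives
\[
\frac a2\le\int_{S_a}(a-\psi)\rho
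=\int_{S_a}G\,L\psi-\int_{\partial S_a}G\,\Phi D\psi\cdot\nu\le C\int_{S_a}G.
\]
Apply Proposition \ref{moser}(ii), with $s_0=1$ and $k\to0$, in a normalization of $S_{2a}$.
We obtain a constant $C_3$ such that
\begin{equation}\label{lower}
G\ge2\ell_j\ \text{ in }S_{a_j},\qquad\ell_j:=C_3^{-1}a_j^{1-n/2},\qquad1\le j\le J.
\end{equation}

The sets $E_j=\{\ell_j<G<2\ell_j\}$ are disjoint, because $\ell_{j+1}=2^{n-2}\ell_j$. By
\eqref{weak}, $|E_j|\le Ca_j^{n/2}$. By \eqref{outside}, there is $j_0\ge1$, independent of
$J$, such that $E_j\subset S_{\tau/2}$ for $j\ge j_0$.

Let $d_j=d(x_0,a_jh)$. By \eqref{slab}, there is a direction $e$ along which the projection
of $S_{a_j}$ has measure at least $C^{-1}a_j^{n/2}/d_j$. On every line that is parallel to
$e$ and meets $S_{a_j}$, the function $G$ takes all values between $0$ and $2\ell_j$, by
\eqref{lower}. Fubini's theorem and H\"older's inequality give
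\[
\frac{a_j}{d_j}\le C\int_{E_j}|DG|\le Ca_j^{n/(2q)}\norm{DG}_{L^{q'}(E_j)}.
\]
Put $\beta=1-\frac n{2q}\in(\frac12,1)$. Summing over $j$ and using \eqref{dual}, we arrive
at
\begin{equation}\label{sum}
\sum_{j=j_0}^J\big(a_j^\beta/d_j\big)^{q'}\le C_4.
\end{equation}

\emph{Step 4: $q>\frac n2(1+1/\alpha^*)$.} Fix $J$ so large that $J-j_0>C_4(4n)^{q'}$. By
\eqref{sum}, some $j\in[j_0,J]$ satisfies $d_j\ge4na_j^\beta$. Fix
$0<\sigma<\min\{\frac1{2J},\beta-\frac12\}$, so that $a_j^{-\sigma}\le2$. Since
$S_1-x_0\subset B_{2n}$, every normalized triple admits an $a\in[4^{-J},\frac14]$ with
\[
a^{\beta-\sigma}(S_1-x_0)\subset S_a-x_0.
\]
This property is invariant under rescaling. We may therefore apply it again with $S_a$ in
place of $S_1$, and so on. The same inclusion thus holds along a sequence of values
$a\downarrow0$ that starts at $1$ and has consecutive ratios in $[4^{-J},\frac14]$. By
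monotonicity, $d(x_0,ah)\ge C^{-1}a^{\beta-\sigma}$ for all $a\in(0,1]$. In view of
\eqref{alphad},
\[
\frac1{1+\alpha^*}\le\beta-\sigma<1-\frac n{2q}.
\]
This is the assertion of Step 4. Together with Step 2, it gives $q>q^*$.
\end{proof}

\section{The Size of the Critical Exponent}\label{sec:size}

In this section we prove Theorem \ref{thm:size}. Put
$P(\lambda,\Lambda)=(\sqrt\Lambda+\sqrt\lambda)/(\sqrt\Lambda-\sqrt\lambda)\in(1,\infty]$.
We use the following result, whose planar case is due to \cite{LYYZ}.

\begin{theorem}[{Liu--Lu \cite[Theorems 1.1 and 1.2]{LL}}]\label{LLthm}
Let $n\ge2$, $\lambda<\Lambda$ and $P=P(\lambda,\Lambda)$. Every strictly convex Alexandrov
solution of \eqref{ma} belongs to $W^{2,p}_{\loc}$ for $1\le p<P$. There is such a solution
on $\R^n$ that does not belong to $W^{2,P}_{\loc}$.
\end{theorem}

This is a statement about individual solutions, whereas $p^*$ is defined by a uniform
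estimate. We pass from one to the other by compactness, beginning with almost quadratic
potentials. A section $S(x,t)$ is called \emph{$\eta$-flat} if $|\varphi-Q|<\eta t$ on
$\overline{S(x,t)}$ for some quadratic polynomial $Q$.

Recall the compactness of normalized triples \cite[Chapter 5]{Gut}. After the tangent
planes at the centers are subtracted, a subsequence of any given sequence converges in
$C^1_{\loc}$, on the limit of the sets $S_2$, to a strictly convex $C^1$ Alexandrov solution
of \eqref{ma}. Compactly contained sections converge in the Hausdorff distance, and Theorem
\ref{geom} holds for the limit.

\begin{lemma}\label{flat}
Let $1<p<P(\lambda,\Lambda)$. There are $\eta,C>0$ such that
$\int_{S_{1/2}}(\Delta\varphi)^p\le C$ for every normalized triple with $S_1$ $\eta$-flat.
\end{lemma}

\begin{proof}
Suppose not. By compactness and a fixed affine change of variables, there are convex $C^3$
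solutions $\varphi_k$ of \eqref{ma} such that
\[
\varphi_k\to Q:=\tfrac12m^{1/n}|x|^2\ \text{ in }C^1_{\loc}(B_1),\qquad
\norm{\Delta\varphi_k}_{L^p(B_{3/4})}\to\infty,
\]
where $\lambda\le m\le\Lambda$. Choose $\sigma\in(0,1)$ such that
$\lambda'=(1-\sigma)^n\lambda$ and $\Lambda'=(1+\sigma)^n\Lambda$ satisfy
$p<P(\lambda',\Lambda')$. Let $g$ be smooth and nondecreasing, equal to $\lambda'$ on
$(-\infty,-1]$ and to $\Lambda'$ on $[1,\infty)$. Let $\zeta\in C_c^\infty(B_{5/6})$ satisfy
$0\le\zeta\le1$ and $\zeta=1$ in $B_{4/5}$. For $0<\delta_k\le1/k$, the problem
\[
\det D^2u_k=\zeta\,g\Big(\frac{u_k-\varphi_k}{\delta_k}\Big)+(1-\zeta)m
\ \text{ in }B_{6/7},\qquad u_k=Q\ \text{ on }\partial B_{6/7},
\]
has a classical convex solution \cite[Section 17.7]{GT}. The comparison principle gives
\[
|u_k-Q|\le\norm{\varphi_k-Q}_{L^\infty(B_{6/7})}+\delta_k\to0.
\]

Let $x\in B_{3/4}$, and let $l_x$ be the tangent plane of $\varphi_k$ at $x$. Consider the
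convex functions $\varphi_k^\pm=\varphi_k\pm(\delta_k+\sigma(\varphi_k-l_x))$. For large
$k$, uniformly in $x$ and $\delta_k$, we have $\varphi_k^-<u_k<\varphi_k^+$ on
$\partial B_{4/5}$. At points of $B_{4/5}$ where $u_k>\varphi_k^+$, we have
$\det D^2u_k=\Lambda'\ge\det D^2\varphi_k^+$. Where $u_k<\varphi_k^-$, we have
$\det D^2u_k=\lambda'\le\det D^2\varphi_k^-$. By the comparison principle, neither kind of
point exists. Evaluating at $x$ shows that $|u_k-\varphi_k|\le\delta_k$ in $B_{3/4}$. By weak
lower semicontinuity, we can choose $\delta_k$ so small that
$\norm{\Delta u_k}_{L^p(B_{3/4})}\to\infty$.

In $B_{6/7}\setminus\overline{B_{5/6}}$ we have $\det D^2u_k=m$. The interior estimates for
this equation give $u_k\to Q$ in $C^2_{\loc}$ there. Cutting off $u_k-Q$ in this annulus, we
obtain, for large $k$, functions $v_k\in C_c^2(B_1)$ such that
\[
D^2(Q+v_k)>0,\qquad\lambda'\le\det D^2(Q+v_k)\le\Lambda',\qquad|v_k|\le1,\qquad
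\norm{\Delta v_k}_{L^p}\to\infty.
\]
Take disjoint balls $B_{r_j}(y_j)$ shrinking to the origin, and indices $k_j$ with
$r_j^n\norm{\Delta v_{k_j}}_{L^p}^p\ge1$. The function
\[
Q(x)+\sum_jr_j^2\,v_{k_j}\big((x-y_j)/r_j\big)
\]
is the uniform limit of its partial sums, so it is an Alexandrov solution with bounds
$\lambda',\Lambda'$. It is strictly convex, because its Hessian is positive definite away
from the origin. It is not in $W^{2,p}_{\loc}$, which contradicts Theorem \ref{LLthm}.
\end{proof}

\begin{lemma}\label{pstar}
We have $p^*=P(\lambda,\Lambda)$.
\end{lemma}

\begin{proof}
Write $P=P(\lambda,\Lambda)$. Near each point, a strictly convex Alexandrov solution of
\eqref{ma} is a uniform limit of smooth solutions; see \cite[Section 2.1]{LL}. So it lies in
$W^{2,p}_{\loc}$ for $1<p<p^*$. The example in Theorem \ref{LLthm} gives $p^*\le P$.

Let $1<p<p_1<P$, and suppose that $\int_{S_{1/2}}(\Delta\varphi)^p$ is unbounded over
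normalized triples. For a fixed triple, this integral is bounded over all normalizations of
sections $S(x,t)$ with $S(x,2t)\subset S_2$, because $D^2\varphi$ is continuous and positive
definite on $\overline{S_2}$. Pass to a normalization that realizes at least half of the
supremum. In this way we obtain normalized potentials $\varphi_k$, with sections denoted by
$S^k$, such that
\[
N_k:=\int_{S^k_{1/2}}(\Delta\varphi_k)^p\to\infty,
\]
and such that the corresponding integral is at most $2N_k$ for every normalization of a
small section of $\varphi_k$. We may assume that $\varphi_k\to\varphi$ as above. By Theorem
\ref{LLthm}, $\varphi\in W^{2,p_1}_{\loc}$. (If $\lambda=\Lambda$, apply that theorem with a
slightly larger $\Lambda$.)

Let $U$ be the section $S_{2/3}$ of $\varphi$, and fix a small $t>0$. If $y\in S^k_{1/2}$
and $k$ is large, then every $x\in S^k(y,t/(2\theta))$ lies in $U$ and satisfies
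$y\in S^k(x,t/2)$. By Fubini's theorem,
\begin{equation}\label{one}
1\le C\int_U\Theta_k,\qquad
\Theta_k(x):=\frac1{N_k}\fint_{S^k(x,t/2)}(\Delta\varphi_k)^p.
\end{equation}
Lemma \ref{avg}(d) gives $\Theta_k(x)\le C(\fint_{S^k(x,t)}\Delta\varphi_k)^p$. The measures
$\Delta\varphi_k\,dx$ converge weakly to the absolutely continuous measure
$\Delta\varphi\,dx$. Hence these averages converge boundedly to
$m_t(x):=\fint_{S(x,t)}\Delta\varphi$.

Let $E_t$ be the set of $x\in U$ for which $S_\varphi(x,t)$ is not $\eta$-flat, with $\eta$
from Lemma \ref{flat}. If $x\in U\setminus E_t$, then $S^k(x,t)$ is $\eta$-flat for large
$k$, so $\Theta_k(x)\to0$ by Lemmas \ref{flat} and \ref{avg}(d). Letting $k\to\infty$ in
\eqref{one}, we obtain
\[
1\le C\int_{E_t}m_t^p\le C|E_t|^{1-p/p_1}\norm{m_t}_{L^{p_1}(U)}^p,
\]
with $C$ independent of $t$. Jensen's inequality and the argument for \eqref{fub} give
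$\norm{m_t}_{L^{p_1}(U)}\le C\norm{\Delta\varphi}_{L^{p_1}(S_{3/4})}$. By Alexandrov's
theorem and \eqref{ma}, $\varphi$ has a second order Taylor expansion with positive definite
Hessian at almost every point. Thus $|E_t|\to0$ as $t\to0$, a contradiction.
\end{proof}

\begin{lemma}\label{alphastar}
If $n\ge3$, then $1+1/\alpha^*\le C(n)K$, where $K=\sqrt{\Lambda/\lambda}$.
\end{lemma}

\begin{proof}
Take a normalized triple. Translate and subtract an affine function, so that $x_0=0$,
$\varphi(0)=0$ and $D\varphi(0)=0$. Let $v(y)=\sup_{x\in S_1}(x\cdot y-\varphi(x))$. In the
ball $B_{h/(2n)}\subset D\varphi(S_1)$, the function $v$ is $C^3$ and
$1/\Lambda\le\det D^2v\le1/\lambda$. Since $\varphi\le C|x|^{1+\alpha}$ for a structural
$\alpha>0$, there is a structural $s_0>0$ such that
$\Sigma_s:=\{v<s\}\subset B_{h/(4n)}$ for $s\le s_0$. We claim that
\begin{equation}\label{shrink}
\Sigma_{s/2}\subset(1-\vartheta)\Sigma_s\quad(s\le s_0),\qquad
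\vartheta:=\frac1{C(n)K}\le\frac12.
\end{equation}

To prove this, map $\Sigma_s$ affinely onto a set $\Sigma$ with
$B_1\subset\Sigma\subset B_n$, and let $\widetilde v$ correspond to $v/s-1$. Then
$\widetilde v=0$ on $\partial\Sigma$, $\min\widetilde v=-1$, and
$m\le\det D^2\widetilde v\le K^2m$ for some $m>0$. Comparison with $m^{1/n}(|y|^2-1)/2$ in
$B_1$ gives $m\le2^n$. Given a point of $\Sigma$, choose coordinates centered at a nearest
boundary point, with $\Sigma\subset B_{2n}\cap\{y_n>0\}$. We use Caffarelli's barrier
$\omega=y_n^{2/n}(|y'|^2-C_n)$. For large $C_n$, it is convex and negative on this half
ball, and
\[
\det D^2\omega=\frac{2^n}n\Big[\Big(1-\frac2n\Big)C_n-\Big(1+\frac2n\Big)|y'|^2\Big]\ge1.
\]
Hence $\widetilde v\ge2K^{2/n}\omega$, and so
$|\widetilde v|\le C(n)(K\dist(\cdot,\partial\Sigma))^{2/n}$. Thus
$\{\widetilde v<-\frac12\}$ has distance at least $1/(C(n)K)$ from $\partial\Sigma$. Since
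$\diam\Sigma\le2n$, this proves \eqref{shrink}.

Iterating \eqref{shrink} and using $1-\vartheta\le2^{-\vartheta}$, we get
$|y|\le Cv(y)^\vartheta$ in $\Sigma_{s_0}$, with $C$ structural. For $x\in S_1$ and
$y=D\varphi(x)$, we have $v(y)\le|x||y|\le C|x|$. Therefore
$|D\varphi(x)|\le C|x|^{\vartheta/(1-\vartheta)}$ for $|x|\le C^{-1}$. As $D\varphi$ is
bounded, the same estimate holds in all of $S_1$. It follows that
$\alpha^*\ge\vartheta/(1-\vartheta)$, that is, $1+1/\alpha^*\le1/\vartheta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:size}]
Lemma \ref{pstar} gives $2p^*/(p^*-1)=1+\sqrt{\Lambda/\lambda}$. The case $n=2$ now follows
from Lemma \ref{plane}. The case $n\ge3$ follows from Lemma \ref{alphastar} and
$\alpha^*\le1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} P. Bella and M. Sch\"affner, \emph{Local boundedness and Harnack inequality
for solutions of linear nonuniformly elliptic equations}, Comm. Pure Appl. Math.
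\textbf{74} (2021), 453--477.

\bibitem{BG} E. Bombieri and E. Giusti, \emph{Harnack's inequality for elliptic
differential equations on minimal surfaces}, Invent. Math. \textbf{15} (1972), 24--46.

\bibitem{Caf} L. A. Caffarelli, \emph{Some regularity properties of solutions of Monge
Amp\`ere equation}, Comm. Pure Appl. Math. \textbf{44} (1991), 965--969.

\bibitem{CG} L. A. Caffarelli and C. E. Guti\'errez, \emph{Properties of the solutions of
the linearized Monge-Amp\`ere equation}, Amer. J. Math. \textbf{119} (1997), 423--465.

\bibitem{CFG} F. Chiarenza, E. Fabes, and N. Garofalo, \emph{Harnack's inequality for
Schr\"odinger operators and the continuity of solutions}, Proc. Amer. Math. Soc.
\textbf{98} (1986), 415--425.

\bibitem{CGLWZ} G. Cui, C. Gu, N. Q. Le, L. Wang, and B. Zhou, \emph{Global H\"older
estimates for linearized Monge-Amp\`ere equations in divergence form with applications to
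dual semigeostrophic equations and periodic homogenization}, arXiv:2610.02071.

\bibitem{CWZ} G. Cui, L. Wang, and B. Zhou, \emph{Local potential and H\"older estimates
for the linearized Monge-Amp\`ere equation}, arXiv:2511.03426.

\bibitem{DPFS} G. De Philippis, A. Figalli, and O. Savin, \emph{A note on interior
$W^{2,1+\varepsilon}$ estimates for the Monge-Amp\`ere equation}, Math. Ann. \textbf{357}
(2013), 11--22.

\bibitem{Fef} C. Fefferman, \emph{The uncertainty principle}, Bull. Amer. Math. Soc.
\textbf{9} (1983), 129--206.

\bibitem{Geh} F. W. Gehring, \emph{The $L^p$-integrability of the partial derivatives of a
quasiconformal mapping}, Acta Math. \textbf{130} (1973), 265--277.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations
of second order}, Springer, Berlin, 2001.

\bibitem{GL} C. Gu and N. Q. Le, \emph{A Green's function approach to linearized
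Monge-Amp\`ere equations in divergence form and application to singular Abreu type
equations}, arXiv:2511.15621.

\bibitem{Gut} C. E. Guti\'errez, \emph{The Monge-Amp\`ere equation}, second ed.,
Birkh\"auser, 2016.

\bibitem{HL} Q. Han and F. Lin, \emph{Elliptic partial differential equations}, second ed.,
Courant Lecture Notes in Mathematics, vol. 1, American Mathematical Society, 2011.

\bibitem{Kim} Y. H. Kim, \emph{Interior Harnack inequality and H\"older estimates for
linearized Monge-Amp\`ere equations in divergence form with drift}, arXiv:2405.11745.

\bibitem{KLWZ} Y. H. Kim, N. Q. Le, L. Wang, and B. Zhou, \emph{Singular Abreu equations
and linearized Monge-Amp\`ere equations with drifts}, J. Eur. Math. Soc.,
doi:10.4171/JEMS/1548.

\bibitem{LU} O. A. Ladyzhenskaya and N. N. Ural'tseva, \emph{Linear and quasilinear
elliptic equations}, Academic Press, New York, 1968.

\bibitem{LeSG} N. Q. Le, \emph{H\"older regularity of the 2D dual semigeostrophic equations
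via analysis of linearized Monge-Amp\`ere equations}, Comm. Math. Phys. \textbf{360}
(2018), 271--305.

\bibitem{LeH} N. Q. Le, \emph{On the Harnack inequality for degenerate and singular
elliptic equations with unbounded lower order terms via sliding paraboloids}, Commun.
Contemp. Math. \textbf{20} (2018), 1750012.

\bibitem{Le24} N. Q. Le, \emph{Analysis of Monge-Amp\`ere equations}, Graduate Studies in
Mathematics, vol. 240, American Mathematical Society, 2024.

\bibitem{LL} J. Liu and J. Lu, \emph{Sharp interior $W^{2,p}$ estimates for the
Monge-Amp\`ere equation}, arXiv:2612.21887.

\bibitem{Loeper} G. Loeper, \emph{On the regularity of the polar factorization for time
dependent maps}, Calc. Var. Partial Differential Equations \textbf{22} (2005), 343--374.

\bibitem{LYYZ} X. Lu, J. Yan, B. Yu, and Y. Zhou, \emph{Sharp Hessian integrability for the
planar Monge-Amp\`ere equation}, arXiv:2610.21956.

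\bibitem{M14} D. Maldonado, \emph{On the $W^{2,1+\varepsilon}$-estimates for the
Monge-Amp\`ere equation and related real analysis}, Calc. Var. Partial Differential
Equations \textbf{50} (2014), 93--114.

\bibitem{M19} D. Maldonado, \emph{On certain degenerate and singular elliptic PDEs II:
Divergence-form operators, Harnack inequalities, and applications}, J. Differential
Equations \textbf{266} (2019), 3679--3731.

\bibitem{SC} L. Saloff-Coste, \emph{Aspects of Sobolev-type inequalities}, London Math.
Soc. Lecture Note Series, vol. 289, Cambridge University Press, 2002.

\bibitem{Schmidt} T. Schmidt, \emph{$W^{2,1+\varepsilon}$ estimates for the Monge-Amp\`ere
equation}, Adv. Math. \textbf{240} (2013), 672--689.

\bibitem{TW} G.-J. Tian and X.-J. Wang, \emph{A class of Sobolev type inequalities},
Methods Appl. Anal. \textbf{15} (2008), 263--276.

\bibitem{Tr} N. S. Trudinger, \emph{Linear elliptic operators with measurable
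coefficients}, Ann. Scuola Norm. Sup. Pisa (3) \textbf{27} (1973), 265--308.

\bibitem{W} L. Wang, \emph{Interior H\"older regularity of the linearized Monge-Amp\`ere
equation}, Calc. Var. Partial Differential Equations \textbf{64} (2025), Paper No. 17.

\bibitem{Zam} P. Zamboni, \emph{H\"older continuity for solutions of linear degenerate
elliptic equations under minimal assumptions}, J. Differential Equations \textbf{182}
(2002), 121--140.

\end{thebibliography}
\end{document}
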